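\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sBV}{\mathsf{BV}}
\newcommand{\sTV}{\mathsf{TV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\OT}{{\Omega_T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\mE}{\mathcal{E}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{On the singular limit for nonlocal conservation laws with power-scaled kernels: A short proof by entropy dissipation}
\author{Claude}
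\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Keimer and Pflug: solutions of nonlocal conservation laws with kernels $c_\eta\gamma^{1/\eta}$, which need not be monotone or continuous, converge in $\sC(\sL^1_\loc)$ to the local entropy solution as $\eta\to0$. These kernels satisfy the differential equation of the exponential kernel up to a small defect. Completing a square shows that only the square of this defect can produce entropy. The density therefore satisfies every entropy inequality up to a vanishing error, and one doubling of variables gives the convergence. The proof uses no total variation estimate, no compactness theorem and no smoothing of the solution, and the initial datum only has to be bounded and nonnegative.
\end{abstract}

\section{Introduction}\label{sec:intro}
This note concerns the limit of a nonlocal conservation law as its kernel concentrates at a point. The question was raised on numerical grounds in \cite{ACT} and answered for monotone data in \cite{KP19}. Bressan and Shen \cite{BS20,BS21} treated the exponential kernel for data bounded away from zero. Near vacuum the total variation of the density may blow up in the limit \cite{CCMS21}, so later work estimated the total variation of the nonlocal term instead, for the exponential kernel in \cite{CCDKP} and for convex kernels in \cite{CCMS23}.

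Keimer and Pflug \cite{KP23} considered, on $\OT\coloneqq(0,T)\times\R$, the problem
\begin{equation}\label{eq:nonlocal}
\partial_tq+\partial_x\big(V(W[q,\gamma_\eta])\,q\big)=0,\qquad q(0,\cdot)=q_0,\qquad
W[q,\rho](t,x)\coloneqq\int_0^\infty\rho(z)q(t,x+z)\dd z,
\end{equation}
with a kernel that concentrates by being raised to a large power:
\begin{equation}\label{eq:kernel}
\gamma_\eta\coloneqq c_\eta\gamma^{1/\eta},\qquad \frac1{c_\eta}=\ell\coloneqq\int_0^\infty\gamma(z)^{1/\eta}\dd z .
\end{equation}
They proved strong convergence to the local entropy solution, uniformly in time, although $\gamma$ may jump and increase away from the origin. We reprove their theorem in full (Thm.~\ref{thm:main}). Once an $\sL^\infty$ bound is known, the argument consists of three observations.
\begin{itemize}
\item The length $\ell$ is of order $\eta$, and $\ell\,\partial_xW=W-q+R$ with $|R|\le C\eta$.
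\item For each convex entropy, the dissipation is a bounded nonnegative multiple of
\[
\tfrac1\ell(q-W)(q-W-R)\ \ge\ \tfrac1{2\ell}(q-W)^2-\tfrac1{2\ell}R^2 .
\]
The first term on the right forces $q-W\to0$. The second is $\mathcal O(\eta)$.
\item A bounded function that almost satisfies all entropy inequalities can be compared with the entropy solution directly.
\end{itemize}

\subsection{Comparison with earlier proofs}
The proof in \cite{KP23} smooths the data, derives an evolution equation for an auxiliary exponential average $E_\eta$, and bounds the total variation of $E_\eta$ and $W$. It then proves compactness in space and time and verifies entropy admissibility by the method of \cite{CCMS23}. None of these steps occurs here. We do retain two ideas of \cite{KP23}, namely that $\gamma_\eta$ is almost exponential and that the maximum principle almost holds, and we prove both from scratch. We do not recover the total variation bounds, which are not part of the convergence theorem.

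The closest later work is that of Coclite, De Nitti and Huang \cite{CDH}. They treat monotone, spatially rescaled kernels and data in $\sL^1\cap\sL^\infty$ by compensated compactness, and obtain convergence in $\sL^p_\loc$ of space-time. For the exact exponential kernel, that is, for $R=0$, the entropy identity \eqref{eq:identity} below and the resulting dissipation bound are in \cite[Sec.~3]{CDH}; such computations go back to \cite{BS20,BS21}. What we add is that the dissipation absorbs the defect $R$, and that the resulting inequality gives convergence uniformly in time without compensated compactness. The final comparison is the classical argument of Kru\v{z}kov \cite{Kruzkov} and Kuznetsov \cite{Kuznetsov}, used in \cite{CCMS23} to obtain a rate from total variation bounds. That approximate entropy inequalities can replace such bounds is a principle due to DiPerna \cite{DiPerna}.

Two other recent results are related. De Nitti and Huang \cite{DH} deduce convergence of the density from that of the nonlocal term for convex kernels. Keimer and Pflug \cite{KP26} obtain weak-star convergence for monotone kernels by means of viscosity solutions. The results of \cite{CDH,DH,KP26} all assume monotone kernels and so do not contain the theorem considered here.

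\subsection{Outline}
Sections~\ref{sec:setting} and~\ref{sec:existence} fix the setting and recall the well-posedness of the local and the nonlocal problem, which is all that we take from the literature. Section~\ref{sec:kernel} contains the kernel estimate and Sec.~\ref{sec:max} the $\sL^\infty$ bound. The entropy inequality is derived in Sec.~\ref{sec:entropy}, and the main theorem is proved in Sec.~\ref{sec:convergence}. Section~\ref{sec:open} lists questions that the method leaves unanswered.

\section{Problem statement and assumptions}\label{sec:setting}
\subsection{The nonlocal problem}
\begin{definition}[Weak solution]
A weak solution of \eqref{eq:nonlocal} on $[0,T]$ is a bounded function $q\in\sC([0,T];\sL^1_\loc(\R))$ with $q(0,\cdot)=q_0$ that satisfies the equation in the sense of distributions.
\end{definition}

\begin{assumption}[Datum and velocity]\label{ass:data}
We assume $q_0\in\sL^\infty(\R;\R_{\ge0})$ and $V\in\sW^{1,\infty}_\loc(\R)$ with $V'\le0$. The flux $f(s)\coloneqq sV(s)$ is strictly concave.
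\end{assumption}

In \cite{KP23} it is also required that $|q_0|_{\sTV(\R)}<\infty$. We set
\[
K\coloneqq\|q_0\|_{\sL^\infty(\R)}+1,\qquad L\coloneqq\|V'\|_{\sL^\infty((0,K))}.
\]
As $f$ is concave, $f$ and $V$ have left derivatives at every $s>0$. These are the values that we mean by $f'(s)$ and $V'(s)$, and we put $V'(0)\coloneqq0$. Concavity gives $f'(s)\le\frac{f(s)-f(s/2)}{s/2}=2V(s)-V(s/2)$. Since $s|V'(s)|=V(s)-f'(s)$, it follows that
\begin{equation}\label{eq:kappa}
s|V'(s)|\ge\kappa(s)\coloneqq V(s/2)-V(s),\qquad s\ge0 .
\end{equation}
The function $\kappa$ is continuous, and it is positive for $s>0$ because $f(s/2)>f(s)/2$.

\subsection{The kernels}
The following conditions are those of \cite{KP23}.
\begin{assumption}[Kernel]\label{ass:kernel}
There is $\delta>0$ such that
\begin{enumerate}
\item $\gamma\in\sBV(\R_{>0};\R_{\ge0})$, that is, $\gamma$ is integrable and has finite total variation;
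\item $\gamma|_{(0,\delta)}\in\sW^{2,\infty}((0,\delta))$;
\item $\gamma(0)=1$, $a\coloneqq-\gamma'(0)>0$, and $\gamma'<0$ on $(0,\delta)$;
\item $\gamma(x)\ge\gamma(y)$ whenever $0<x<\delta<y$.
\end{enumerate}
\end{assumption}
We use the right-continuous representative of $\gamma$ and always take $\eta\le\frac12$, so that $\gamma_\eta\in\sBV(\R_{>0})$.

\subsection{The local problem}
The limit equation is
\begin{equation}\label{eq:local}
\partial_tq+\partial_xf(q)=0,\qquad q(0,\cdot)=q_0 .
\end{equation}
A \emph{test function} is any $\phi\in\sC^1_{\mathrm c}([0,T]\times\R;\R_{\ge0})$; it need not vanish at $t=0$ or $t=T$. For convex $\alpha$, a primitive $\beta$ of $\alpha'f'$, and $\tau\in[0,T]$, let
\[
\mE_\tau[\phi,\alpha,q]\coloneqq\int_0^\tau\!\!\int_\R\alpha(q)\partial_t\phi+\beta(q)\partial_x\phi\dd x\dd t
+\int_\R\alpha(q_0)\phi(0,\cdot)\dd x-\int_\R\alpha(q(\tau,\cdot))\phi(\tau,\cdot)\dd x .
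\]

\begin{definition}[Entropy solution]
A bounded $q^*\in\sC([0,T];\sL^1_\loc(\R))$ with $q^*(0,\cdot)=q_0$ is an entropy solution of \eqref{eq:local} if $\mE_T[\phi,\alpha,q^*]\ge0$ for all convex $\alpha\in\sC^2(\R)$ and all test functions vanishing near $t=T$.
\end{definition}

\begin{theorem}[Well-posedness of the local problem {\cite{Kruzkov}, \cite[Ch.~6]{Bressan}}]\label{thm:local}
For locally Lipschitz $f$, $q_0\in\sL^\infty(\R;\R_{\ge0})$ and every $T>0$, problem \eqref{eq:local} has exactly one entropy solution $q^*$, and $0\le q^*\le\|q_0\|_{\sL^\infty(\R)}$.
\end{theorem}
We thus regard $q^*$ as defined for all $t\ge0$.

\begin{remark}[Kru\v{z}kov entropies]\label{rem:kruzkov}
The entropy $\alpha_k\coloneqq|\cdot-k|$ has the flux $F(s,k)\coloneqq\sgn(s-k)(f(s)-f(k))=F(k,s)$. As $j\to\infty$, the smooth convex entropies $\alpha^j\coloneqq((\cdot-k)^2+j^{-2})^{1/2}$ and their fluxes $\int_k^{\,\cdot}(\alpha^j)'f'$ converge to this pair uniformly on $[0,K]$. Hence $\mE_\tau[\phi,\alpha^j,q]\to\mE_\tau[\phi,\alpha_k,q]$, uniformly in $\tau$ and in all $q$ with values in $[0,K]$. In particular, $q^*$ satisfies the entropy inequality for every $\alpha_k$.
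\end{remark}

\section{Existence and uniqueness for the nonlocal problem}\label{sec:existence}
\begin{theorem}[Short-time well-posedness {\cite{CDKP}; see also \cite{KP17}}]\label{thm:short}
For $q_0\in\sL^\infty(\R)$, $V\in\sW^{1,\infty}_\loc(\R)$ and a kernel in $\sBV(\R_{>0};\R_{\ge0})$, there is $T^*>0$ such that \eqref{eq:nonlocal} has exactly one weak solution on $[0,T^*]$.
\end{theorem}

We record the usual consequences of the method of characteristics. For a weak solution $q$, the nonlocal term $W$ is Lipschitz in $x$, uniformly in $t$, because $q$ is bounded and the kernel is in $\sBV$. The same holds for $v\coloneqq V(W)$, and $\partial_xv=V'(W)\partial_xW$ a.e. The values of $V'$ on a null set play no role here, as $\partial_xW=0$ a.e.\ on its preimage. The flow $\xi$, given by $\partial_t\xi=v(t,\xi)$ and $\xi(0,y)=y$, is bi-Lipschitz in $y$, and the bounded solution of the linear continuity equation with velocity $v$ is
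\begin{equation}\label{eq:char}
q(t,\xi(t,y))=\frac{q_0(y)}{J(t,y)},\qquad J(t,y)\coloneqq\partial_y\xi(t,y)=\exp\int_0^t\partial_xv(s,\xi(s,y))\dd s .
\end{equation}
Thus $q\ge0$, the function $t\mapsto\|q(t,\cdot)\|_{\sL^\infty(\R)}$ is continuous, and $\dot q=-q\,\partial_xv$ along almost every characteristic. If $q$ stays bounded on $[0,T')$, then \eqref{eq:char} extends it to $t=T'$, where Thm.~\ref{thm:short} applies again. So the solution exists as long as it stays bounded.

For $\alpha\in\sC^2(\R)$ and $P(s)\coloneqq s\alpha'(s)-\alpha(s)$, formula \eqref{eq:char} gives $\frac{\mathrm d}{\mathrm dt}(\alpha(q)J)=-P(q)\,\partial_xv\,J$. Multiply by $\phi(t,\xi)$, integrate by parts in $t$ and substitute $x=\xi(t,y)$. The result is
\begin{equation}\label{eq:renorm}
\partial_t\alpha(q)+\partial_x\big(v\,\alpha(q)\big)=-P(q)\,\partial_xv
\end{equation}
in the weak sense on every strip $[0,\tau]\times\R$, with the boundary terms at $t=0$ and $t=\tau$.

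\section{Properties of the kernels}\label{sec:kernel}
From now on Assumptions~\ref{ass:data} and~\ref{ass:kernel} are in force. The letter $C$ denotes constants that may depend on $\gamma$, $V$, $K$ and $T$, but not on $\eta$. Further dependencies are shown as subscripts.

\begin{proposition}[The kernel is almost exponential]\label{prop:kernel}
For small $\eta$ we have $\eta/C\le\ell\le C\eta$. If $0\le q\le M$ on $\R$ and $W=W[q,\gamma_\eta]$, then almost everywhere
\begin{align}
\ell\,\partial_xW&=W-q+R\qquad\text{with }|R|\le C\eta M,\label{eq:relax}\\
\ell\,\partial_xW&\le(1+C\eta^2)M-q.\label{eq:onesided}
\end{align}
Moreover, $\int_r^\infty\gamma_\eta\to0$ as $\eta\to0$ for every $r>0$.
\end{proposition}

\begin{proof}
Let $g\coloneqq\gamma^{1/\eta}$, let $\D g$ be its derivative as a measure on $\R_{>0}$, and let $\|\cdot\|$ be the total variation norm of such measures. By Items~2 and~3 of Assumption~\ref{ass:kernel}, $(1-\gamma(x))/x$ has a lower bound $b>0$ on $(0,\delta)$. With Item~4 and $\eta\le\frac12$ this yields
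\begin{equation}\label{eq:decay}
\gamma(x)\le\e^{-b\min\{x,\delta\}},\qquad\gamma(x)^{\frac1\eta-1}\le\e^{-b\min\{x,\delta\}/(2\eta)},\qquad x>0 .
\end{equation}
On $(0,\delta)$, the function $\gamma'+a\gamma$ is Lipschitz and vanishes at $0$. Therefore
\[
\int_0^\delta\big|g'+\tfrac a\eta g\big|\dd x=\frac1\eta\int_0^\delta\gamma^{\frac1\eta-1}|\gamma'+a\gamma|\dd x\le\frac C\eta\int_0^\infty x\,\e^{-bx/(2\eta)}\dd x\le C\eta .
\]
The interval $[0,\e^{-b\delta}]$ contains $\gamma(\delta-)$ and all later values of $\gamma$, and on it $s\mapsto s^{1/\eta}$ has Lipschitz constant at most $\eta^{-1}\e^{-b\delta/(2\eta)}$. Therefore
\begin{equation}\label{eq:tail}
|\D g|([\delta,\infty))+\frac a\eta\int_\delta^\infty g\dd x\le\frac{\e^{-b\delta/(2\eta)}}\eta\big(|\gamma|_{\sTV}+a\|\gamma\|_{\sL^1}\big)\le C\eta^2 .
\end{equation}
Together, $\|\D g+\frac a\eta g\|\le C\eta$. Since $\D g(\R_{>0})=-1$, the measure $\D g+\frac a\eta g$ has integral $\frac{a\ell}\eta-1$. Hence $|\frac{a\ell}\eta-1|\le C\eta$, which gives the bounds on $\ell$ and also
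\[
\big\|\D g+\tfrac1\ell g\big\|\le\big\|\D g+\tfrac a\eta g\big\|+\big|1-\tfrac{a\ell}\eta\big|\le C\eta .
\]
Differentiating the convolution $\ell W$ and using $g(0)=1$, we find
\[
\ell\,\partial_xW(x)=-q(x)-\int_{\R_{>0}}q(x+z)\,\D g(\mathrm dz).
\]
This is \eqref{eq:relax} with $R(x)=-\int q(x+z)\,(\D g+\frac1\ell g)(\mathrm dz)$. The positive part of $\D g$ is carried by $[\delta,\infty)$ and has mass at most $C\eta^2$ by \eqref{eq:tail}. The negative part thus has mass at most $1+C\eta^2$, and \eqref{eq:onesided} follows. Finally, \eqref{eq:decay} gives $\int_r^\infty\gamma_\eta\le\ell^{-1}\e^{-b\min\{r,\delta\}/(2\eta)}\|\gamma\|_{\sL^1}\to0$.
\end{proof}

\section{Approximate maximum principle}\label{sec:max}
\begin{theorem}[Uniform bound]\label{thm:max}
For small $\eta$, problem \eqref{eq:nonlocal} has a unique weak solution $q_\eta$ on $[0,T]$, and $0\le q_\eta\le\e^{C\eta}\|q_0\|_{\sL^\infty(\R)}<K$.
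\end{theorem}

\begin{proof}
Let $M(t)\coloneqq\|q_\eta(t,\cdot)\|_{\sL^\infty(\R)}$ and $A\coloneqq KL/\ell$. As long as $M\le K$, estimate \eqref{eq:onesided}, whose right-hand side is nonnegative, shows that along almost every characteristic
\[
\dot q=q\,|V'(W)|\,\partial_xW\le A\big((1+C\eta^2)M(t)-q\big).
\]
Multiply by $\e^{At}$, integrate, and take the essential supremum over the characteristics:
\[
\e^{At}M(t)\le M(0)+A(1+C\eta^2)\int_0^t\e^{As}M(s)\dd s .
\]
Gronwall's inequality gives $M(t)\le M(0)\e^{CA\eta^2t}$. Since $A\le C/\eta$, this is at most $M(0)\e^{C\eta}$ for $t\le T$, which is less than $K$ for small $\eta$. The continuous function $M$ therefore never reaches $K$, and the solution exists on $[0,T]$.
\end{proof}

\section{Entropy balance for the density}\label{sec:entropy}
We write $W_\eta\coloneqq W[q_\eta,\gamma_\eta]$ and drop the index $\eta$ inside proofs. Both $q_\eta$ and $W_\eta$ take values in $[0,K]$.

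\begin{theorem}[Asymptotic entropy inequality]\label{thm:entropy}
For every test function $\phi$, and for every $\alpha$ that is either convex and $\sC^2$ or a Kru\v{z}kov entropy,
\begin{equation}\label{eq:asymptotic}
\lim_{\eta\to0}\ \sup_{\tau\in[0,T]}\big(-\mE_\tau[\phi,\alpha,q_\eta]\big)=0 .
\end{equation}
\end{theorem}

\begin{proof}
The supremum is nonnegative because $\mE_0=0$. By Remark~\ref{rem:kruzkov} we may assume $\alpha\in\sC^2(\R)$.

\emph{Step 1: completing the square.} Let $\Psi$ be a primitive of $PV'$. Then $\beta\coloneqq V\alpha+\Psi$ satisfies $\beta'=\alpha'f'$. Adding $\partial_x\Psi(W)=P(W)\partial_xv$ to \eqref{eq:renorm} gives
\begin{equation}\label{eq:identity}
\partial_t\alpha(q)+\partial_x\big(V(W)\alpha(q)+\Psi(W)\big)=-\big(P(q)-P(W)\big)\partial_xv .
\end{equation}
The flux on the left differs from $\beta(q)$ by at most $C_\alpha|q-W|$. Since $P'(s)=s\alpha''(s)\ge0$ on $[0,K]$, we have $P(q)-P(W)=m\,(q-W)$ with
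\[
m\coloneqq\int_0^1P'\big(W+\lambda(q-W)\big)\dd\lambda\in[0,C_\alpha].
\]
By \eqref{eq:relax} and $V'\le0$,
\[
\big(P(q)-P(W)\big)\partial_xv=\frac{m|V'(W)|}\ell(q-W)(q-W-R)\ge\frac{m|V'(W)|}{2\ell}\big((q-W)^2-R^2\big).
\]
As $R^2/\ell\le C\eta$, testing \eqref{eq:identity} with $\phi$ on $[0,\tau]\times\R$ yields
\begin{equation}\label{eq:key}
\mE_\tau[\phi,\alpha,q]\ge\frac1{2\ell}\int_0^\tau\!\!\int_\R m|V'(W)|(q-W)^2\phi\dd x\dd t-C_\alpha\iint_\OT\eta\,\phi+|q-W||\partial_x\phi|\dd x\dd t .
\end{equation}
The first term on the right is nonnegative. It remains to show that $q-W\to0$ in $\sL^1_\loc([0,T]\times\R)$.

\emph{Step 2: $q$ and $W$ merge.} Use \eqref{eq:key} with $\tau=T$ and $\alpha(s)=s^2$, for which $m=q+W\ge W$. The left-hand side and the last integral are bounded uniformly in $\eta$, so \eqref{eq:kappa} gives
\[
\iint_\OT\kappa(W)(q-W)^2\phi\dd x\dd t\le C_\phi\,\eta
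\]
for every test function $\phi$. Fix $\sigma\in(0,1)$. Where $W-q>\sigma$ we also have $W>\sigma$, because $q\ge0$. Hence
\[
(W-q)_+\le\sigma+\frac{\kappa(W)(q-W)^2}{\sigma\min_{[\sigma,K]}\kappa}.
\]
By \eqref{eq:relax}, $|W-q|=2(W-q)_+-\ell\,\partial_xW+R$. One integration by parts now gives
\[
\iint_\OT|W-q|\,\phi=\iint_\OT2(W-q)_+\phi+\ell\,W\partial_x\phi+R\phi\ \le\ 2\sigma\|\phi\|_{\sL^1(\OT)}+C_{\phi,\sigma}\,\eta .
\]
Let $\eta\to0$ and then $\sigma\to0$.
\end{proof}

\section{Convergence to the entropy solution}\label{sec:convergence}
The theorem of \cite{KP23} also asserts the convergence of the exponential average
\[
E_\eta\coloneqq W\big[q_\eta,\tfrac a\eta\e^{-a\,\cdot/\eta}\big].
\]
This quantity plays no role in our argument, and its convergence follows from that of $q_\eta$.

\begin{theorem}[Singular limit]\label{thm:main}
Let Assumptions~\ref{ass:data} and~\ref{ass:kernel} hold and let $T>0$. For small $\eta$, let $q_\eta$ be the unique weak solution of \eqref{eq:nonlocal} on $[0,T]$, and let $q^*$ be the entropy solution of \eqref{eq:local}. Then, as $\eta\to0$,
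\[
q_\eta\to q^*,\qquad W_\eta\to q^*,\qquad E_\eta\to q^*\qquad\text{in }\sC\big([0,T];\sL^1_\loc(\R)\big).
\]
\end{theorem}

\begin{proof}
Write $u\coloneqq q^*$, fix $N>0$ and $r\in(0,1)$, and let $\Lambda\coloneqq\|f'\|_{\sL^\infty((0,K))}$. Choose a nonincreasing $\chi\in\sC^1(\R)$ that equals $1$ up to $N+\Lambda T$ and $0$ from $N+\Lambda T+1$ on. Then $\psi(t,x)\coloneqq\chi(|x|+\Lambda t)$ is a test function with
\[
\psi=1\ \text{ on }[0,T]\times[-N,N],\qquad\partial_t\psi+\Lambda|\partial_x\psi|=0 .
\]
Its spatial support lies in $I\coloneqq\{|x|\le N+\Lambda T+1\}$. Since $u$ is continuous in time with values in $\sL^1_\loc(\R)$,
\[
\mu(r)\coloneqq\sup_{t\in[0,T],\ h,z\in[0,r]}\|u(t+h,\cdot+z)-u(t,\cdot)\|_{\sL^1(I)}\longrightarrow0\qquad\text{as }r\to0 .
\]

\emph{Step 1: the density.} Take $\omega\in\sC^1_{\mathrm c}((0,r)^2;\R_{\ge0})$ with integral $1$. For $(s,y)\in\R_{>0}\times\R$ put
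\[
\phi^{s,y}(t,x)\coloneqq\psi(t,x)\,\omega(s-t,y-x),\qquad
e_\eta(s,y)\coloneqq\sup_{\tau\in[0,T]}\big(-\mE_\tau[\phi^{s,y},\alpha_{u(s,y)},q_\eta]\big).
\]
The functions $e_\eta$ are uniformly bounded, vanish outside a fixed bounded set, and tend to zero pointwise by Thm.~\ref{thm:entropy}. Hence $\|e_\eta\|_{\sL^1}\to0$.

Abbreviate $q=q_\eta(t,x)$, $u=u(s,y)$, $\psi=\psi(t,x)$ and $\omega=\omega(s-t,y-x)$, and let
\[
U(t)\coloneqq\iiint|q-u|\,\psi\,\omega\dd s\dd y\dd x .
\]
Integrate the inequality $-\mE_\tau\le e_\eta$ over $(s,y)$. Since $\partial_t\omega=-\partial_s\omega$ and $\partial_x\omega=-\partial_y\omega$, we obtain
\begin{align*}
U(\tau)-U(0)\le\|e_\eta\|_{\sL^1}
&+\int_0^\tau\!\!\int_\R\iint\big(|q-u|\,\partial_t\psi+F(q,u)\,\partial_x\psi\big)\,\omega\dd s\dd y\dd x\dd t\\
&-\int_0^\tau\!\!\int_\R\psi\,\bigg[\iint|u-q|\,\partial_s\omega+F(u,q)\,\partial_y\omega\dd s\dd y\bigg]\dd x\dd t .
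\end{align*}
The first integrand is nonpositive because $|F(q,u)|\le\Lambda|q-u|$. The square bracket is nonnegative: this is the entropy inequality for $u$ with the constant $k=q_\eta(t,x)$ and the test function $\omega(\cdot-t,\cdot-x)$, which is supported in $(0,T+1)\times\R$. Thus $U(\tau)\le U(0)+\|e_\eta\|_{\sL^1}$.

By the triangle inequality, $U(t)$ differs from $\int_\R|q_\eta(t,x)-u(t,x)|\,\psi(t,x)\dd x$ by at most $\mu(r)$, and this integral vanishes at $t=0$. Consequently
\[
\sup_{\tau\in[0,T]}\|q_\eta(\tau,\cdot)-u(\tau,\cdot)\|_{\sL^1((-N,N))}\le2\mu(r)+\|e_\eta\|_{\sL^1}.
\]
Letting $\eta\to0$ and then $r\to0$ proves the claim for $q_\eta$, as $N$ was arbitrary.

\emph{Step 2: the averages.} Let $\rho_\eta$ be either $\gamma_\eta$ or $\frac a\eta\e^{-a\,\cdot/\eta}$. Both are probability densities on $\R_{>0}$ with $\int_r^\infty\rho_\eta\to0$. Splitting the average at $z=r$ gives, for all $t\in[0,T]$,
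\[
\|W[q_\eta,\rho_\eta](t,\cdot)-u(t,\cdot)\|_{\sL^1((-N,N))}\le\|q_\eta(t,\cdot)-u(t,\cdot)\|_{\sL^1((-N,N+1))}+\mu(r)+2NK\int_r^\infty\rho_\eta .
\]
By Step~1, it again suffices to let $\eta\to0$ and then $r\to0$.
\end{proof}

\section{Open problems}\label{sec:open}
The argument leaves three questions unanswered.
(\textbf{1}) It needs $R^2/\ell\to0$. If $\gamma$ is merely $\sC^1$ near the origin, the proof of Prop.~\ref{prop:kernel} gives only $R\to0$, which is not enough for Step~1 of Thm.~\ref{thm:entropy}.
(\textbf{2}) Strict concavity of $f$ serves only to bound $|V'|$ from below on compact subsets of $\R_{>0}$. If $V$ is constant on an interval, the dissipation no longer controls $q-W$ there, and another argument is needed.
(\textbf{3}) The proof is qualitative. We have not determined the best rate that \eqref{eq:key} yields for data of bounded variation.

\end{document}
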